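\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Chern characters and the Cartan determinant for artinian rings with an approximately additive degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

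\begin{document}
\maketitle

\begin{abstract}
We prove the Cartan determinant conjecture for left artinian rings graded by a monoid that has a positive degree function additive up to a bounded factor, when the identity component is semisimple. The monoid may be noncommutative and may have no nonzero additive degree. There is no assumption on the characteristic or on the residue division rings. In particular, the conjecture holds when a Galois covering, with arbitrary group, has a bounded positive grading that need not be invariant. The proof uses the divisibility of the odd Chern character by factorials. We do not settle the conjecture in general.
\end{abstract}

\section*{Introduction}

Let $R$ be a left artinian ring with simple modules $S_1,\ldots,S_n$ and projective covers $Q_1,\ldots,Q_n$. The {\it Cartan matrix} $C(R)$ is the matrix of composition multiplicities $[Q_j:S_i]$. If $R$ has finite global dimension, then $\det C(R)=\pm1$, by an argument going back to Eilenberg \cite{Eil}. The {\it Cartan determinant conjecture} asserts that the sign is positive.

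The conjecture is known for Artin algebras of global dimension two \cite{Zac}, for left serial rings \cite{BFVZ} and for quasi-hereditary rings \cite{BF}. Many other known cases rest on an argument of Wilson \cite{Wil} for positively graded algebras. There the graded Cartan matrix $C(t)$ is invertible over $\Z[t]$, so its determinant is constant and can be computed at $t=0$. Fuller and Zimmermann-Huisgen \cite{FZ} extended this to suitably filtered artinian rings, including those with radical cube zero. Saor\'in \cite{Sao} treated gradings by aperiodic commutative monoids. The recent proofs for representation-finite algebras by Enomoto \cite{En} and by Chen and Guo \cite{CG} also pass through a positive grading.

For a grading by a noncommutative monoid $P$ the graded Cartan matrix has entries in $\Z[P]$. Wilson's argument then needs a homomorphism $P\to(\R_{\ge0},+)$ that is positive away from $1$, and there may be none. In this paper we show that an approximate homomorphism is enough. We call $d:P\to\R_{\ge0}$ a {\it quasi-degree} if it vanishes exactly at $1$ and there is a constant $K_0$ such that
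\begin{equation}\label{qd-eq}
K_0^{-1}\sum_{i=1}^m d(p_i)\le d(p_1\cdots p_m)\le K_0\sum_{i=1}^m d(p_i)
\end{equation}
for all $m$ and all $p_1,\ldots,p_m\in P$.

Here are our results. Let $R=\bigoplus_{p\in P}R_p$ be a left artinian ring of finite global dimension, graded by a monoid with a quasi-degree. We prove in Theorem \ref{main-thm} that
\begin{equation}\label{main-eq}
\det C(R)=\det C(R_1).
\end{equation}
Thus the conjecture holds for $R$ if $R_1$ is semisimple. As a consequence, \eqref{main-eq} holds for a ring graded by an arbitrary group whenever the associated covering has a bounded positive grading (Corollary \ref{cover-cor}). It also holds when the nontrivial degrees are sufficiently positive for some quasimorphism (Corollary \ref{qm-cor}).

We deduce \eqref{main-eq} from a statement about monoid rings (Theorem \ref{unit-thm}). Let $X$ be a square matrix over $\Z[P]$ without constant term, and suppose that $U=1-X$ is invertible over $\Z[P]$. Then
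\begin{equation}\label{unit-eq}
\det\eps(U)=1,
\end{equation}
where $\eps:\Z[P]\to\Z$ sends every element of $P$ to $1$.

The proof of \eqref{unit-eq} has two steps. First we expand $\tr\log U$ over the conjugacy classes of $P$. The coefficient of a class of length $s$ is at most exponential in $s$. On the other hand, the Chern character of $U$ shows that it is divisible by a large part of $N!$, where $N$ is proportional to $s$. These two facts force all but finitely many coefficients to vanish. In the second step we use the topological Dennis trace to write the sign $\det\eps(U)$ as a product of signs indexed by conjugacy classes. The first step implies that these signs cancel.

Several of the ideas have precedents. The relation between cyclic homology and the logarithm of a graded Cartan determinant is due to Igusa \cite{Ig}. Eckmann \cite{Eck} used higher Chern characters to control traces on single conjugacy classes, in connection with the Bass conjecture. Our divisibility statement is an analog of Bott's theorem on Chern classes of bundles over spheres. Signs attached to periodic orbits occur in the work of Kim, Roush and Wagoner \cite{KRW} on shifts of finite type.

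Our results fall short of the full conjecture. They say nothing about a ring that has no grading of this kind, and \eqref{unit-eq} is false for general monoids (see Remark \ref{sharp-rem}).

Section \ref{monoid-sec} collects the properties of quasi-degrees that we need and recalls the trace to topological Hochschild homology. Section \ref{log-sec} contains the main computation, on the divisibility and vanishing of the coefficients of $\tr\log U$. In section \ref{cartan-sec} we prove \eqref{unit-eq} and \eqref{main-eq} and give the applications to coverings.

\bigskip

\noindent
{\it Notations and conventions.} Modules are left modules, and global dimension means left global dimension. A grading $R=\bigoplus R_p$ satisfies $R_pR_{p'}\subset R_{pp'}$ and $1\in R_1$, and has finitely many nonzero components. The letter $q$ always denotes a prime number, and $\Z_{(q)}$ is the localization of $\Z$ at $q$.

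\section{Monoids with a quasi-degree}\label{monoid-sec}

\subsection{Lengths and conjugacy classes}\label{length-sec}

Let $P$ be a monoid with a quasi-degree $d$, generated by a finite nonempty set $\Sigma$ that does not contain $1$. On $\Sigma$ the function $d$ lies between two positive constants. So by \eqref{qd-eq} there is $K\ge1$ such that
\begin{equation}\label{elast-eq}
s_1\cdots s_m=s'_1\cdots s'_{m'}\quad\text{with } s_i,s'_j\in\Sigma\qquad\text{implies}\qquad m\le Km'.
\end{equation}
In particular, only the empty word represents $1$.

Denote by $|p|$ the maximal length of a word in $\Sigma$ representing $p$. Then $|pp'|\ge|p|+|p'|$. Hence a product of elements different from $1$ is different from $1$.

\begin{rem}
Conversely, \eqref{elast-eq} implies that $|\cdot|$ is a quasi-degree. In factorization theory the condition \eqref{elast-eq} is called finite elasticity.
\end{rem}

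Let $P_\natural$ be the quotient of $P$ by the equivalence relation generated by $pp'\sim p'p$. Its elements are called {\it conjugacy classes}, and $[p]$ denotes the class of $p$.

\begin{lem}\label{length-lem}
The limit $\ell(p)=\lim_{k\to\infty}|p^k|/k$ exists and depends only on $[p]$. We have $\ell(p^k)=k\ell(p)$. If $p$ is represented by a word of length $m$, then
\begin{equation}\label{length-eq}
m\le\ell(p)\le Km.
\end{equation}
\end{lem}

\begin{proof}
The sequence $|p^k|$ is superadditive, and $km\le|p^k|\le Kkm$ by \eqref{elast-eq}. This gives the existence of the limit, its homogeneity and \eqref{length-eq}. The identity $(pp')^{k+1}=p(p'p)^kp'$ gives $\ell(pp')\ge\ell(p'p)$. Equality follows by symmetry.
\end{proof}

By \eqref{length-eq}, only finitely many $p\in P$ satisfy $\ell(p)\le L$ for a given $L$. In particular, every conjugacy class is finite. Also, $\ell(p)\ge1$ for $p\ne1$.

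A {\it pointed monoid} is a monoid $\Pi$ with a zero element. We write $\Z[\Pi]$ for its monoid ring, in which this element is identified with $0$. The pointed set $\Pi_\natural$ is defined as above. For a coefficient ring $k$ we write $k[\Pi_\natural]$ for the free $k$-module on the classes different from $[0]$.

For $L\ge1$ the set $\{p:|p|>L\}$ is an ideal of $P$. Collapsing it to zero gives a finite pointed monoid $\Pi_L$. A class $c\in P_\natural$ with $\ell(c)\le L$ does not meet this ideal. So $c$ is also a nonzero conjugacy class of $\Pi_L$, and no other class of $P$ maps to it.

\subsection{Signs attached to conjugacy classes}

The next statement is a consequence of standard facts about the trace to topological Hochschild homology. We use no other property of this trace.

\begin{prop}\label{eta-prop}
There is a homomorphism
$$\eta:K_1(\Z[\Pi])\to\F_2[\Pi_\natural],$$
natural in the pointed monoid $\Pi$. For $\Pi=\{0,1\}$ it is the isomorphism $K_1(\Z)=\{\pm1\}\to\F_2$.
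\end{prop}

\begin{proof}
Let $\Sph$ be the sphere spectrum and let $\Sph[\Pi]=\Sigma^\infty\Pi$. We use the following three results (see also \cite{DGM} for all of them).

(a) For a connective ring spectrum $E$ the map $K_1(E)\to K_1(\pi_0E)$ is an isomorphism.

(b) There is a natural trace map $K(E)\to\THH(E)$, and the composition $\Sph\to K(\Sph)\to\THH(\Sph)\simeq\Sph$ is an equivalence (\cite{Wal}, \cite{BHM}).

(c) There is a natural equivalence $\THH(\Sph[\Pi])\simeq\Sigma^\infty B^{cy}(\Pi)$, where $B^{cy}(\Pi)$ is the pointed cyclic bar construction (\cite[Sec.\ 7]{HM}).

The pointed set of components of $B^{cy}(\Pi)$ is $\Pi_\natural$. We define $\eta$ as the composition
$$K_1(\Z[\Pi])\simeq K_1(\Sph[\Pi])\to\pi_1\Sigma^\infty B^{cy}(\Pi)\to\pi_1\Sigma^\infty\Pi_\natural=\F_2[\Pi_\natural],$$
where we use $\pi_1\Sph=\F_2$. For $\Pi=\{0,1\}$ this map is surjective by (b), hence bijective.
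\end{proof}

\section{The logarithm of an invertible matrix}\label{log-sec}

We keep the notation of section \ref{length-sec}. Throughout this section we fix a matrix
\begin{equation}\label{U-eq}
U=1-X\in\GL_n(\Z[P]),\qquad X=\sum_{s\in\Sigma}X_s\,s,\qquad X_s\in M_n(\Z).
\end{equation}

\begin{defn}
For a class $c\ne[1]$ let $\la_c\in\Q$ be the sum of the coefficients of the elements of $c$ in the series
$$-\tr\log U=\sum_{m\ge1}\frac1m\tr(X^m).$$
\end{defn}

By \eqref{length-eq}, only the terms with $m\le\ell(c)$ contribute to $\la_c$.

\subsection{The periodic complex of a conjugacy class}

The normalized Hochschild complex of $\Z[P]$ has in degree $k$ the basis of tuples $(p_0,\ldots,p_k)$ with $p_i\neq1$ for $i\ge1$. A tuple with $p_i=1$ for some $i\ge1$ is set to zero. The Hochschild and Connes differentials are
\begin{align*}
b(p_0,\ldots,p_k)&=\sum_{i=0}^{k-1}(-1)^i(p_0,\ldots,p_ip_{i+1},\ldots,p_k)+(-1)^k(p_kp_0,p_1,\ldots,p_{k-1}),\\
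B(p_0,\ldots,p_k)&=\sum_{i=0}^k(-1)^{ki}(1,p_i,\ldots,p_k,p_0,\ldots,p_{i-1}).
\end{align*}
Both preserve the class $[p_0\cdots p_k]$.

For $c\ne[1]$ let $C(c)=\bigoplus_kC_k(c)$ be the span of the tuples of class $c$. It is a free abelian group of finite rank, because such a tuple satisfies $\sum|p_i|\le\ell(c)$. We regard $C(c)$ as a $\Z/2$-graded complex with differential $b+B$.

\begin{lem}\label{acyclic-lem}
(i) The complex $C(c)\otimes\R$ is acyclic.

\noindent
(ii) If $c$ contains no $q$-th power, then $C(c)\otimes\Z_{(q)}$ is acyclic.
\end{lem}

\begin{proof}
Let $Y_m$ be the free abelian group on the tuples $(p_1,\ldots,p_m)$ with all $p_i\ne1$ and $p_1\cdots p_m\in c$. The group $\Z/m$ acts on $Y_m$ by
$$t(p_1,\ldots,p_m)=(-1)^{m-1}(p_m,p_1,\ldots,p_{m-1}).$$
Separating the cases $p_0\ne1$ and $p_0=1$ gives $C_k(c)=Y_{k+1}\oplus Y_k$, where $Y_0=0$.

Filter $C(c)$ by the number $m$ of entries different from $1$. This filtration is finite, and $b+B$ does not increase $m$. Exactly two components of $b+B$ preserve $m$. One is the map $1-t$ from $Y_m\subset C_m(c)$ to $Y_m\subset C_{m-1}(c)$, which comes from $b$. The other is the map $1+t+\ldots+t^{m-1}$ in the opposite direction, which is $B$. So the homology of the associated graded complex is the sum of the Tate cohomology groups of $\Z/m$ with coefficients in $Y_m$.

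The module $Y_m$ is a direct sum of modules induced from the stabilizers of tuples under rotation. Its Tate cohomology therefore vanishes once the orders of these stabilizers are inverted. This proves (i). If a tuple is fixed by a rotation of order $q$, then its product is a $q$-th power. So under the assumption of (ii) all the orders are prime to $q$, and (ii) follows.
\end{proof}

\subsection{Divisibility}

Let $A$ be a unital ring and let $g\in\GL_n(A)$. The odd Chern character of $g$ is the chain in the normalized Hochschild complex with components
\begin{equation}\label{ch-eq}
\ch_j(g)=(-1)^j\,j!\,\tr(g^{-1},g,\ldots,g^{-1},g)\in C_{2j+1}(A),\qquad j\ge0.
\end{equation}
Here $\tr$ is the generalized trace, which contracts the matrix indices cyclically. We need two of its properties (see \cite{Get}).

First, $(b+B)\ch(g)=0$. Second, let $g_t$ be a smooth path of invertible matrices over a finite-dimensional real algebra. Then
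\begin{equation}\label{trans-eq}
\frac{d}{dt}\ch(g_t)=(b+B)\widetilde{\ch}_t
\end{equation}
for a continuous family of even chains $\widetilde{\ch}_t$ whose component of degree zero is $\tr(g_t^{-1}\dot g_t)$.

Choose $r\ge1$ such that every element of $P$ occurring in $U^{-1}$ is represented by a word of length at most $r$. Set $\kappa=K(r+1)$.

\begin{prop}\label{div-prop}
Let $c$ be a class with $\ell(c)\ge\kappa$, and set $N=\lfloor\ell(c)/\kappa\rfloor-1$. If $c$ contains no $q$-th power, then
$$\la_c\in N!\cdot\Z_{(q)}.$$
\end{prop}

\begin{proof}
Let $z\in C(c)$ be the component of class $c$ of $\ch(U)$. It is an odd cycle. The product of any tuple occurring in $\ch_j(U)$ is represented by a word of length at most $(j+1)(r+1)$. By \eqref{length-eq}, $\ch_j(U)$ can contribute to $z$ only if $\ell(c)\le\kappa(j+1)$, and this forces $j\ge N$. The coefficients in \eqref{ch-eq} now show that $z=N!\,z'$ for an integral cycle $z'$. By Lemma \ref{acyclic-lem}(ii),
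\begin{equation}\label{prim-eq}
z=N!\,(b+B)y'
\end{equation}
for some even chain $y'\in C(c)\otimes\Z_{(q)}$.

We construct a second primitive of $z$. Take $L\ge\ell(c)$. The algebra $\R[\Pi_L]$ is graded by $P$, so its normalized Hochschild complex is graded by $P_\natural$. The component of class $c$ of this complex is $C(c)\otimes\R$. The image of $X$ over $\R[\Pi_L]$ is nilpotent, so $g_t=1-tX$ is invertible for all $t$. We have $\ch(g_0)=0$. Integrating \eqref{trans-eq} from $0$ to $1$ and taking the component of class $c$, we get
$$z=(b+B)y$$
with $y\in C(c)\otimes\R$ even. The degree zero component of $y$ is the part of class $c$ of $\tr\log U$.

For an even chain let $\chi$ denote the sum of the coefficients of its component of degree zero. Then $\chi(y)=-\la_c$. Also, $\chi$ vanishes on boundaries, since $b(p,p')=pp'-p'p$. By \eqref{prim-eq} the chain $y-N!\,y'$ is a cycle, so it is a boundary by Lemma \ref{acyclic-lem}(i). Hence $-\la_c=N!\,\chi(y')$, and $\chi(y')\in\Z_{(q)}$.
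\end{proof}

\subsection{Finiteness of the logarithm}

A long class may contain $q$-th powers for many small primes $q$. For this reason we apply Proposition \ref{div-prop} only to primes comparable with the length of the class.

\begin{thm}\label{finite-thm}
We have $\la_c=0$ for all but finitely many classes $c$.
\end{thm}

\begin{proof}
Suppose that $\la_c\ne0$ and write $s=\ell(c)$. It is enough to bound $s$. We may assume $s\ge4\kappa$, so that the number $N$ of Proposition \ref{div-prop} satisfies $s/(2\kappa)\le N\le s$.

The number $a=\lcm(1,\ldots,\lfloor s\rfloor)\cdot\la_c$ is a nonzero integer. Let $\|X\|$ be the sum of the absolute values of all the integer coefficients of $X$. Then
$$|\la_c|\le\sum_{1\le m\le s}\|X\|^m\le(1+\|X\|)^s.$$
By Chebyshev's estimate, $\log\lcm(1,\ldots,\lfloor s\rfloor)=O(s)$. Hence there is a constant $\alpha>0$, independent of $c$, such that
\begin{equation}\label{upper-eq}
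\log|a|\le\alpha s.
\end{equation}

Recall the estimates of Mertens and Chebyshev (see \cite[Ch.\ XXII]{HW}):
$$\sum_{q\le u}\frac{\log q}{q}=\log u+O(1),\qquad\sum_{q\le u}\log q=O(u).$$
They give an absolute constant $\gamma>0$ such that
\begin{equation}\label{mertens-eq}
\sum_{u<q\le N}\lfloor N/q\rfloor\log q\ge N\bigl(\log(N/u)-\gamma\bigr)\qquad\text{for }1\le u\le N.
\end{equation}
Fix $x>2\kappa$, independent of $c$, so large that
\begin{equation}\label{x-eq}
\log\frac{x}{2\kappa}-\gamma\ge2\kappa(\alpha+1).
\end{equation}
We may assume $s\ge x$.

Let $\beta$ be the number of $p\in P$ with $\ell(p)<x$. Call a prime $q>s/x$ {\it bad} if $c$ contains a $q$-th power $p^q$. In that case $\ell(p)=s/q<x$, and $p$ determines $q$. So there are at most $\beta$ bad primes.

For every prime $q\in(s/x,N]$ that is not bad, Proposition \ref{div-prop} shows that $q^{\lfloor N/q\rfloor}$ divides $a$. Now apply \eqref{mertens-eq} with $u=s/x$. Each bad prime contributes at most $x\log s$ to its left-hand side. Using \eqref{x-eq}, we obtain
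$$\log|a|\ge N\Bigl(\log\frac{Nx}{s}-\gamma\Bigr)-\beta x\log s\ge(\alpha+1)s-\beta x\log s.$$
Together with \eqref{upper-eq} this gives $s\le\beta x\log s$. Since $\beta$ and $x$ do not depend on $c$, this bounds $s$.
\end{proof}

\section{Cartan determinants}\label{cartan-sec}

\subsection{Units of monoid rings}

Let $U$ be as in \eqref{U-eq}. For a real number $s>0$ put
$$\La(s)=\sum_{\ell(c)=s}\la_c.$$

\begin{lem}\label{product-lem}
Let $L\ge1$. There are integers $n_p$, indexed by the elements $p$ with $1\le|p|\le L$, such that
\begin{equation}\label{K1-eq}
[U]=\sum_pn_p\,[1-p]\quad\text{in }K_1(\Z[\Pi_L]),
\end{equation}
and such that for $0<s\le L$ the integer $M(s)=\sum_{\ell(p)=s}n_p$ is given by
\begin{equation}\label{mobius-eq}
M(s)=\sum_{k\ge1}\frac{\mu(k)}{k}\,\La(s/k).
\end{equation}
Here $\mu$ is the M\"obius function.
\end{lem}

\begin{proof}
Let $F_m\subset\Z[\Pi_L]$ be spanned by the elements $p$ with $|p|\ge m$. Then $F_mF_{m'}\subset F_{m+m'}$, and $F_m=0$ for $m>L$. For $m\ge1$ the quotient of the group $1+M_n(F_m)$ by $1+M_n(F_{m+1})$ is generated by the matrices $1-pE_{ij}$ with $|p|=m$, where $E_{ij}$ are the matrix units. Therefore the image of $U$ over $\Z[\Pi_L]$ is a product of matrices $(1-pE_{ij})^{\pm1}$.

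Let $n_p$ be the sum of the exponents of the factors $1-pE_{ii}$, over all $i$. The factors with $i\ne j$ are elementary matrices, so \eqref{K1-eq} holds.

By the Campbell--Hausdorff formula, $\tr\log$ is a homomorphism from $1+M_n(F_1)$ to $\Q[(\Pi_L)_\natural]$. It vanishes on the factors with $i\ne j$. Hence
$$-\tr\log U=\sum_pn_p\sum_{k\ge1}\frac{[p^k]}{k}.$$
Summing the coefficients of the classes with $\ell(c)=s\le L$, we get
$$\La(s)=\sum_{k\ge1}\frac{M(s/k)}{k}.$$
Both $\La$ and $M$ vanish on $(0,1)$, so all these sums are finite. M\"obius inversion gives \eqref{mobius-eq}.
\end{proof}

\begin{lem}\label{La-lem}
The function $\La$ is identically zero.
\end{lem}

\begin{proof}
By Theorem \ref{finite-thm}, the support of $\La$ is finite. Suppose that it is nonempty, and let $s_0$ be its least element. Since $L$ in Lemma \ref{product-lem} is arbitrary, the sum
$$\sum_{k\ge1}\frac{\mu(k)}{k}\,\La(qs_0/k)$$
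is an integer for every prime $q$.

A nonzero term of this sum has $k/q=s_0/s\le1$ for some $s$ in the support. If $k<q$, then $s_0/s$ is a rational number with denominator exactly $q$. This happens for only finitely many $q$. So for large $q$ only the term $k=q$ survives, and $-\La(s_0)/q$ is an integer. This is impossible for large $q$, since $\La(s_0)\ne0$.
\end{proof}

\begin{thm}\label{unit-thm}
Let $P$ be a monoid with a quasi-degree. Let $X\in M_n(\Z[P])$ have no constant term, and suppose that $U=1-X$ has a right inverse over $\Z[P]$. Then $\det\eps(U)=1$.
\end{thm}

\begin{proof}
We may assume $X\neq0$. Let $V$ be a right inverse of $U$, and let $\Sigma$ be the set of elements different from $1$ that occur in $X$ or in $V$. Replace $P$ by the submonoid generated by $\Sigma$. The image of $U$ over $\Z[\Pi_L]$ is invertible, so $VU=1$ over $\Z[\Pi_L]$ for every $L$. Hence $VU=1$, and we are in the situation \eqref{U-eq}.

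Apply Proposition \ref{eta-prop} to the pointed monoid $P\sqcup\{0\}$, and write
$$\eta(U)=\sum_{c\in P_\natural}\eta_c\cdot c,\qquad\eta_c\in\F_2.$$
This sum is finite. Naturality with respect to $P\to\{1\}$ gives
\begin{equation}\label{sign-eq}
\det\eps(U)=(-1)^{\sum_c\eta_c}.
\end{equation}
Naturality with respect to the map sending all $p\neq1$ to $0$ gives $\eta_{[1]}=0$.

Choose an integer $L\ge1$ such that $\ell(c)\le L$ whenever $\eta_c\ne0$. Consider the pointed monoid $\{1,t,\ldots,t^L,0\}$ with $t^{L+1}=0$, and write
$$\eta(1-t)=\sum_{k=0}^Le_k\,[t^k],\qquad e_k\in\F_2.$$
For each $p\ne1$ there is a map from this pointed monoid to $\Pi_L$ sending $t$ to $p$. By naturality and \eqref{K1-eq}, the image of $\eta(U)$ in $\F_2[(\Pi_L)_\natural]$ equals
$$\sum_pn_p\sum_{k=0}^Le_k\,[p^k].$$
Therefore, for $0<s\le L$,
$$\sum_{\ell(c)=s}\eta_c=\sum_{k=1}^Le_k\,M(s/k).$$
The right-hand side is zero by \eqref{mobius-eq} and Lemma \ref{La-lem}. Summing over $s$ gives $\sum_c\eta_c=0$, and the theorem follows from \eqref{sign-eq}.
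\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{unit-thm}, we have $\det\rho(U)=1$ for every homomorphism of monoids $\rho:P\to M_m(\Z)$.
\end{cor}

\begin{proof}
Apply the theorem to the image of $U$ under the ring homomorphism $\Z[P]\to M_m(\Z[P])$ given by $p\mapsto\rho(p)\,p$.
\end{proof}

\begin{rem}\label{sharp-rem}
It is not enough to assume that a product of elements different from $1$ is different from $1$. For $P=\{1,e\}$ with $e^2=e$, the element $U=1-2e$ satisfies $U^2=1$ and $\eps(U)=-1$.
\end{rem}

\subsection{Graded artinian rings}

\begin{thm}\label{main-thm}
Let $R=\bigoplus_{p\in P}R_p$ be a left artinian ring of finite global dimension, graded by a monoid with a quasi-degree. Then
$$\det C(R)=\det C(R_1).$$
In particular, $\det C(R)=1$ if $R_1$ is semisimple.
\end{thm}

\begin{proof}
The subgroup $R_+=\bigoplus_{p\ne1}R_p$ is an ideal. It is nilpotent by \eqref{qd-eq}, since the grading has finite support. Hence the radical of $R$ is the graded ideal $J=J(R_1)\oplus R_+$. The rings $R$ and $R_1\simeq R/R_+$ have the same simple modules $S_1,\ldots,S_n$. An $R$-module of finite length has the same composition multiplicities over $R$ and over the subring $R_1$.

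Choose primitive idempotents $e_1,\ldots,e_n\in R_1$ such that $R_1e_j$ is the projective cover of $S_j$ over $R_1$. Then $Re_j$ is its projective cover over $R$.

We follow the construction of the graded Cartan matrix in \cite{Wil}. A graded module is a finitely generated module $E=\bigoplus_{u\in P}E_u$ with $R_pE_u\subset E_{pu}$. Let $h(E)\in\Z[P]^n$ be the column with entries
$$h(E)_i=\sum_u[E_u:S_i]\,u,$$
where the multiplicities are taken over $R_1$. The function $h$ is additive on short exact sequences of graded modules.

Let $C\in M_n(\Z[P])$ be the matrix with columns $h(Re_j)$. Then $\eps(C)=C(R)$, and the constant term of $C$ is $C_1=C(R_1)$. For $u\in P$ let $Re_j\langle u\rangle$ be the module $Re_j$ with $R_pe_j$ placed in degree $pu$. We have $h(Re_j\langle u\rangle)=h(Re_j)\,u$.

For a graded module $E$, the quotient $E/JE$ is a direct sum of simple modules, each concentrated in one degree. Lift their generators to elements of the groups $e_jE_u$. This gives a degree-preserving projective cover of $E$ by a finite sum of modules $Re_j\langle u\rangle$, and its kernel is again graded.

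Thus the minimal projective resolution of $S_i$, placed in degree $1$, is a resolution by such sums. It is finite by assumption. Taking alternating sums of $h$, we obtain a matrix $D\in M_n(\Z[P])$ with $CD=1$.

Taking the constant term is a ring homomorphism $\Z[P]\to\Z$, so $C_1\in\GL_n(\Z)$. The matrix $U=C_1^{-1}C$ has constant term $1$ and right inverse $DC_1$. By Theorem \ref{unit-thm},
$$\det\bigl(C_1^{-1}C(R)\bigr)=\det\eps(U)=1.\qedhere$$
\end{proof}

\subsection{Coverings}

Let $R$ be graded by a group $G$, and let $\Sigma$ be the set of $s\neq1$ with $R_s\ne0$. For a nonempty left $G$-set $Y$, the associated covering of $R$ is the category with set of objects $Y$ and one copy of $R_s$ from $y$ to $sy$ for each pair $(s,y)$. The case $Y=G$ gives the Galois covering.

By a {\it bounded positive grading} of this covering we mean a family of functions $\delta_s:Y\to[a,a']$, $s\in\Sigma$, where $0<a\le a'$, such that
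\begin{equation}\label{cocycle-eq}
\delta_{st}(y)=\delta_s(ty)+\delta_t(y)\quad\text{whenever }R_sR_t\ne0.
\end{equation}
Here we set $\delta_1=0$. If the functions $\delta_s$ are constant, this is a positive grading of $R$ itself. We do not assume that they are constant, or that $Y$ has an invariant mean with which to average them.

\begin{cor}\label{cover-cor}
Let $R$ be a left artinian ring of finite global dimension, graded by an arbitrary group. If one of the associated coverings has a bounded positive grading, then $\det C(R)=\det C(R_1)$.
\end{cor}

\begin{proof}
The pairs $(g,\delta)$ with $g\in G$ and $\delta:Y\to\R$ form a group under
$$(g,\delta)(g',\delta')=(gg',\ y\mapsto\delta(g'y)+\delta'(y)).$$
Let $P$ be the submonoid generated by the pairs $(s,\delta_s)$, $s\in\Sigma$. By \eqref{cocycle-eq}, placing $R_s$ in degree $(s,\delta_s)$ defines a $P$-grading of $R$ with the same identity component.

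If $(g,\delta)$ is a product of $m$ generators, then $\delta$ takes values in $[ma,ma']$. So any two values of $\delta$ differ by a factor of at most $a'/a$. Fix $y_0\in Y$. Then $d(g,\delta)=\delta(y_0)$ is a quasi-degree on $P$ with $K_0=a'/a$, and Theorem \ref{main-thm} applies.
\end{proof}

\begin{cor}\label{qm-cor}
Let $R$ be a left artinian ring of finite global dimension, graded by a group $G$. Suppose that there are a function $f:G\to\R$ and a constant $\Delta$ with
$$|f(gg')-f(g)-f(g')|\le\Delta\quad\text{for all }g,g'\in G,$$
and that $f(s)>\Delta$ for all $s\in\Sigma$. Then $\det C(R)=\det C(R_1)$.
\end{cor}

\begin{proof}
Apply Corollary \ref{cover-cor} with $Y=G$ and $\delta_s(y)=f(sy)-f(y)$.
\end{proof}

\begin{ex}
Let $\Sigma$ be a finite set of increasing homeomorphisms $s$ of $\R$ such that $s(y+1)=s(y)+1$ and $s(y)>y$ for all $y$. Each function $s(y)-y$ lies between two positive constants. Hence $d(p)=p(0)$ is a quasi-degree on the monoid $P$ generated by $\Sigma$.

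Such a monoid need not have any nonzero additive degree. For instance, the standard generators of the $(2,3,7)$ triangle group, acting on the circle at infinity, lift to homeomorphisms $u,v,w$ of this kind with
$$u^2=v^3=w^7=uvw.$$
Since $\frac12+\frac13+\frac17\ne1$, every homomorphism from the monoid they generate to $(\R,+)$ is zero. So the Cartan matrix over this monoid ring cannot be specialized to $\Z[t]$ as in Wilson's argument, while Theorem \ref{main-thm} applies.
\end{ex}

\end{document}
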